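\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kup}{\mathsf{K}}
\newcommand{\Vup}{\mathsf{V}}
\newcommand{\Qup}{\mathsf{Q}}
\newcommand{\Pic}{\mathfrak{P}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\virt}{\operatorname{vir}}
\newcommand{\ctop}{c_{\operatorname{top}}}
\newcommand{\dd}{\mathrm{d}}

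\title{Maximal contacts via line subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nabijou and Ranganathan determined the difference between the genus zero logarithmic and local Gromov--Witten theories of a union of hyperplane sections. Their main theorem expresses the logarithmic cycle as a product, after an explicit sequence of weighted blowups of the Kontsevich space. We give a short proof. The Kontsevich space is open in a vector bundle, and once the base is blown up, the tangency conditions cut out transverse subbundles. No semistable reduction, moduli of tropical maps or analysis of excess loci is needed. The method turns the original algorithm into a closed sum over trees, and recovers the counterexamples to the local-logarithmic conjectures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

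\noindent Let $(X|D)$ be a \emph{section pair}: a smooth complex projective variety with a simple normal crossings divisor $D=D_1+\ldots+D_k$, each $D_i$ being cut out by a hyperplane in some projective embedding. Fix a curve class $\beta$ with $d_i=D_i\cdot\beta>0$ and markings $x_1,\ldots,x_n$ with $n\geq k$. Rational curves which meet each $D_i$ only at $x_i$ are counted by the space $\Kup^{\max}_{0,n}(X|D,\beta)$ of logarithmic stable maps \cite{AC,GS}. Throughout, Chow groups have rational coefficients, and pushforwards to the Kontsevich space $\Kup_{0,n}(X,\beta)$ are left implicit.

One may instead impose the tangencies separately. For a product of projective spaces $\PP$ with hyperplanes $H_i$, the \emph{naive class} is the product of the classes $[\Kup^{\max}_{0,n}(\PP|H_i,\beta)]$. Its virtual pullback is the naive class $[\mathsf N(X|D)]^{\virt}$ of a section pair.

\subsection{Correspondences} Write $\pi$ and $f$ for the universal curve and map. The \emph{strong form} of the local-logarithmic conjecture \cite{TY} predicts that
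\begin{equation}\label{eqn: strong}
[\Kup^{\max}_{0,k}(X|D,\beta)]^{\virt}=\prod_{i=1}^k(-1)^{d_i-1}\ev_i^\star D_i\cdot\ctop\big(R^1\pi_\star f^\star\OO_X(-D_i)\big)\cap[\Kup_{0,k}(X,\beta)]^{\virt}.
\end{equation}
The \emph{original form}, due to van Garrel--Graber--Ruddat \cite{vGGR}, is the pushforward of \eqref{eqn: strong} to $\Kup_{0,0}(X,\beta)$. Both hold when $D$ is smooth \cite{vGGR,FW,TY}. Nabijou--Ranganathan \cite{NR} showed that both fail in general, and determined the error.

\subsection{Results} We reprove their theorems, keeping their lettering. The first records the failure.

\begin{customthm}{X}\label{thm: X}
For two distinct lines in $\PP^2$, the naive and logarithmic classes differ in degree $2$. The strong form is false in degree $2$, and the original form is false in degree $4$.
\end{customthm}

The second determines the error. In \cite{NR} this is done by an algorithm; we obtain a formula. Its ingredients, defined in \S\ref{sec: ingredients}, are a polynomial $\Vup(a_1,\ldots,a_k)$ whose coefficients are boundary strata decorated by $\psi$ classes, and differential operators $\Qup_i$ with tautological coefficients.

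\begin{customthm}{Y}\label{thm: Y}
For every section pair, the naive class is given by the local expression on the right of \eqref{eqn: strong}, and
\[
[\Kup^{\max}_{0,n}(X|D,\beta)]^{\virt}-[\mathsf N(X|D)]^{\virt}=\Big(\Qup_1\cdots\Qup_k\Vup-\prod_{i=1}^k(\Qup_i\Vup)\Big)\Big|_{a=0}\cap[\Kup_{0,n}(X,\beta)]^{\virt}.
\]
In particular, a finite algorithm converts the difference of logarithmic and local/naive invariants into tautological integrals over $\Kup_{0,n}(X,\beta)$.
\end{customthm}

It rests on the third, which is the main theorem of \cite{NR}.

\begin{customthm}{Z}\label{thm: Z}
Let $\PP$ be a product of $k$ projective spaces, $H_i$ the pullback of a hyperplane in the $i$th factor, and $H=\sum_iH_i$. Let $\rho\colon\Kup_{0,n}(\PP,\beta)^\dag\to\Kup_{0,n}(\PP,\beta)$ be the explicit sequence of weighted blowups in smooth centres given in \S\ref{sec: tower}. Then the strict transforms $\Kup^{\max}_{0,n}(\PP|H_i,\beta)^\dag$ are smooth and meet transversely, and
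\[
\rho_\star\Big(\prod_{i=1}^k[\Kup^{\max}_{0,n}(\PP|H_i,\beta)^\dag]\Big)=[\Kup^{\max}_{0,n}(\PP|H,\beta)].
\]
\end{customthm}

The remaining theorem of \cite{NR}, on factorwise insertions, has an independent elementary proof there. We do not revisit it.

\subsection{Linearisation and earlier work} On a smooth rational curve, maximal tangency to $H_i$ is a linear condition: the equation of $H_i$ must lie in the line
\[
H^0\big(C,f^\star\OO(H_i)(-d_ix_i)\big)\subseteq H^0\big(C,f^\star\OO(H_i)\big).
\]
As the curve degenerates, this line has a limit provided that certain monomials in the smoothing parameters are ordered by divisibility. We blow up to order them. The $k$ conditions are then linear everywhere, and they involve disjoint sets of variables. This proves Theorem~\ref{thm: Z}. The complete argument is in \S\ref{sec: setup} and \S\ref{sec: blowups}.

The proof in \cite{NR} starts from a fibre product of logarithmic stacks. It passes to expanded targets, applies weak semistable reduction to the tropical moduli, and factors the result into blowups of \emph{floral} strata. It then follows the excess loci of the blowup formula up the tower. We use none of these steps, and we treat all $k$ at once. Our sequence of blowups is much longer than the floral one, but it does not enter the final formula; see also Remark~\ref{rem: other towers}. Later work reconstructs logarithmic invariants from the absolute theories of all strata, through root stacks \cite{BNR} or degeneration \cite{MaR}. Those results need no positivity, but they use heavier methods and do not concern the product formula of Theorem~\ref{thm: Z}.

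Several ingredients are borrowed. Viewing maps as sections over a Picard stack is standard \cite{CL}, and is close to the universal target of \cite{AW}. Our monomials encode the distances from the root used in \cite[\S 2.5]{NR}. The closest precedent for the extension of the line is Nguyen's description of genus zero strata of differentials as monomial blowups \cite{Ngu}; see also \cite{MW,CGHMS}. Ordering monomials by blowups in codimension two is a classical device \cite{DCP,Gow}. The polytope integrals come from Brion \cite{Bri88} and Aluffi \cite{Alu}, whose formula is also used in \cite{NR} and, on Artin fans, in \cite{MoR}. Our contribution is to use the extended line to linearise the tangency conditions.

\section{Curves, bundles, sections}\label{sec: setup}

\subsection{Setup: maps as sections}\label{sec: bundle} Until \S\ref{sec: virtual} the target is a product of projective spaces $\PP$, and $H_1,\ldots,H_k$ are the vanishing loci of distinct homogeneous coordinates. Several may come from the same factor, so that two lines in $\PP^2$ are included. Write $\Kup=\Kup_{0,n}(\PP,\beta)$.

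Let $\Pic$ be the stack of $n$-pointed prestable genus zero curves with one line bundle for each factor of $\PP$, of nonnegative degree on every component. It is smooth over the stack of prestable curves. These line bundles have no $H^1$, so their pushforwards are vector bundles compatible with base change. A map to $\PP$ is given by one section for each homogeneous coordinate, and stability and the absence of basepoints are open conditions. We obtain an open embedding into the total space of a vector bundle:
\begin{equation}\label{eqn: bundle}
\Kup\subseteq E_1\oplus\cdots\oplus E_k\oplus E'\longrightarrow\Pic.
\end{equation}
Here $E_i=\pi_\star L_i$ has rank $d_i+1$, where $L_i$ is the universal line bundle corresponding to $H_i$. This summand records the equation $s_i$ of $H_i$, and $E'$ records the other coordinates. We replace $\Pic$ by the open image of $\Kup$, so that the number of nodes is bounded.

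\subsection{The logarithmic cycle} For $I\subseteq\{1,\ldots,k\}$ put $H_I=\sum_{i\in I}H_i$ and $\Kup(H_I)=\Kup^{\max}_{0,n}(\PP|H_I,\beta)$. The \textbf{interior} of $\Kup(H_I)$ is the locus where its logarithmic structure is trivial. It is the locally closed substack of $\Kup$ on which the curve is smooth and $s_i$ has divisor $d_ix_i$ for all $i\in I$. We need one standard fact.

\begin{lemma}\label{lem: interior}
The virtual class of $\Kup(H_I)$ is its fundamental class. It pushes forward to the class of the closure of the interior in $\Kup$.
\end{lemma}

\begin{proof}
By the logarithmic Euler sequence, $\mathcal T_\PP(-\log H_I)$ is globally generated. Its pullback to a genus zero curve therefore has no $H^1$. Hence $\Kup(H_I)$ is unobstructed, and smooth over the stack of logarithmic curves \cite[\S 5]{GS}. Trivial logarithmic structures are dense in the latter stack, so the interior is dense.
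\end{proof}

\subsection{A distinguished rational section}\label{sec: sigma} Fix $i$ and drop it from the notation $x_i,d_i,L_i,E_i,s_i$. Let $p$ be a point of a smooth chart $U\to\Pic$, which we shrink freely in the \'etale topology. Let $C\to U$ be the curve, and let $T$ be the dual tree of $C_p$, rooted at the vertex carrying $x$.

The node indexed by an edge $e$ has local equation $yy'=t_e$, and the $t_e$ are part of a coordinate system on $U$. The divisor of $t_e$ on $C$ is a sum $C_e+C_e'$ of two Cartier divisors, the two sides of the node. We take $C_e$ to be the side not containing $x$. Let $m_e\in[0,d]$ be the degree of $L$ on that side. Write $e\leq v$ if $e$ lies on the path from the root to the vertex $v$, and define an exponent vector $\varphi(v)$ by
\[
t^{\varphi(v)}=\prod_{e\leq v}t_e^{m_e}.
\]

\begin{lemma}\label{lem: sigma}
There is a rational section $\sigma$ of $L$ on $C$ with divisor $dx-\sum_em_eC_e$. The section $\sigma_v=t^{\varphi(v)}\sigma$ generates $L$ at the generic point of the component $v$ of $C_p$. At each point of $C_p$, at least one $\sigma_v$ is regular.
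\end{lemma}

\begin{proof}
On $C_p$ the bundle $\OO(C_e)$ has degree $-1$ on the component just beyond the node $e$, degree $1$ on the component just before it, and degree $0$ elsewhere. Thus $L(-dx+\sum_em_eC_e)$ has degree zero on $C_p$ and on the part of $C_p$ beyond each node, hence on every component. It is therefore trivial on $C_p$. Since $H^1(C_p,\OO)=0$, a trivialisation extends over a neighbourhood of $p$. This gives $\sigma$, and
\begin{equation}\label{eqn: divisor}
\operatorname{div}\sigma_v=dx+\sum_{e\leq v}m_eC_e'-\sum_{e\not\leq v}m_eC_e.
\end{equation}
None of these divisors contains the component $v$. Finally, given a point of $C_p$, let $v$ be the component through it which is furthest from the root. The point lies on $C_e$ only if $e\leq v$, so $\sigma_v$ is regular there.
\end{proof}

\section{Flat sections, conics, quartics}\label{sec: counterexamples}

\noindent We identify the naive class with the local class and prove Theorem~\ref{thm: X}. Theorem~\ref{thm: Z} does not depend on this section.

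\subsection{One divisor: the local class} Keep the notation of \S\ref{sec: sigma}. Differentiating along the fibres of $\pi$, set
\[
\nabla s=\sigma\,\dd(s/\sigma).
\]
In a trivialisation of $L$ this is $\dd s-s\,\dd\log\sigma$. Since $\dd\log y$ generates $\omega_\pi$ at a node, $\dd\log\sigma$ is a section of $\omega_\pi(x)$. Rescaling $\sigma$ by a function on the base does not change $\nabla$. We obtain a homomorphism on $\Pic$:
\[
\nabla\colon E\to W=\pi_\star\big(L\otimes\omega_\pi(x)\big).
\]
Call a vertex of $T$ a \textbf{tip} if $L$ has positive degree on it, and degree zero on all vertices beyond it.

\begin{lemma}\label{lem: tips}
The dimension of the kernel of $\nabla$ at $p$ is the number of tips of $T$.
\end{lemma}

\begin{proof}
A section on $C_p$ lies in the kernel if and only if it is a constant multiple of $\sigma_v$ on each component $v$. We read off the possibilities from \eqref{eqn: divisor}. If some vertex beyond $v$ has positive degree, then $\sigma_v$ has a pole on $v$ and the multiple is zero. If $v$ is a tip, then $\sigma_v$ is regular on $v$, with all its zeros at the incoming node (at $x$, if $v$ is the root); this multiple is arbitrary. On any other component $\sigma_v$ trivialises $L$, and the multiple is determined by the value at the incoming node.
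\end{proof}

The next statement is the theorem of \cite{vGGR,FW,TY} for a hyperplane.

\begin{proposition}\label{prop: local}
The zero locus of $\nabla s_i$ in $\Kup$ is the image of $\Kup(H_i)$, and
\[
[\Kup(H_i)]=(-1)^{d_i-1}\ev_i^\star H_i\cdot\ctop(R^1\pi_\star L_i^{-1}).
\]
\end{proposition}

\begin{proof}
The bundle $L^{-1}$ has no sections on any fibre. Serre duality and the residue at $x$ give an exact sequence
\[
0\to(R^1\pi_\star L^{-1})^\vee\to W\to x^\star L\to0.
\]
So $W$ is a vector bundle of rank $d$, and the right-hand side of the proposition is $c_d(W)$.

A tree with $\delta\geq1$ edges has $r\leq\delta$ tips. By \eqref{eqn: bundle} and Lemma~\ref{lem: tips}, the part of the zero locus with this dual tree has codimension at least $\delta+(d+1-r)>d$ in $\Kup$. Every component of the zero locus has codimension at most $d$, so it meets the locus of smooth curves. There $\nabla$ is surjective, so the zero scheme is smooth, and it contains the interior of $\Kup(H_i)$ as the dense open subset $s\neq0$. Now apply Lemma~\ref{lem: interior}.
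\end{proof}

\subsection{Two divisors: proof of Theorem~\ref{thm: X}} When two cycles in a Kontsevich space of $\PP^2$ meet properly, each component of their intersection occurs in the product with positive integer multiplicity \cite[Proposition~7.1]{Ful}. In both cases below the intersection is proper, the logarithmic cycle is one component, and there is another in the boundary. The product minus the logarithmic class is then represented by a nonzero effective cycle. Its class is nonzero because the coarse moduli space is projective.

\smallskip\noindent\textbf{Conics.} Intersect the images of $\Kup(H_1)$ and $\Kup(H_2)$ in $\Kup_{0,2}(\PP^2,2)$. The expected codimension is $4$. Consider a tree with $\delta$ edges, having $r_i$ tips when rooted at $x_i$. The corresponding part of the intersection, if nonempty, has codimension
\[
\delta+(3-r_1)+(3-r_2).
\]
This is at least $4$, because $r_i\leq2$, and $r_i=2$ forces $\delta\geq2$. It equals $4$ for two lines through $H_1\cap H_2$, joined by a contracted component carrying both markings. Hence the naive and logarithmic classes differ, and \eqref{eqn: strong} fails by Proposition~\ref{prop: local}.

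\smallskip\noindent\textbf{Quartics.} Let $Y_i\subseteq\Kup_{0,0}(\PP^2,4)$ be the image of $\Kup^{\max}_{0,1}(\PP^2|H_i,4)$. On the interiors the markings are determined by the map, so forgetting them has degree one onto the image. By Proposition~\ref{prop: local} and the divisor equation, the original form asserts that the logarithmic class is $[Y_1]\cdot[Y_2]$.

We use \eqref{eqn: bundle} with no markings. Over smooth curves, $Y_i$ is the locus where the binary quartic $s_i$ is a fourth power. There $Y_1\cap Y_2$ has the expected codimension $3+3=6$. Now take a stable tree with $\delta\geq1$ edges and $r$ leaves. Leaves have positive degree, so $r\leq4$. Wherever the marking is placed, the proof of Lemma~\ref{lem: tips} shows that $s_i$ vanishes off the leaves, and vanishes to full order at the node of each leaf. Such sections form a space of dimension $r$. This part of $Y_1\cap Y_2$ therefore has codimension at least
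\[
\delta+2(5-r).
\]
This is at least $6$, since either $r=2$ or $\delta\geq r$. Finally, consider four lines through $H_1\cap H_2$, joined by a contracted component. This locus has codimension $4+2=6$. Placing the marking on the contracted component gives $\nabla s_i=0$, so it lies in both $Y_i$. \qed

\section{Linearising the tangency I: blowups and subbundles}\label{sec: blowups}

\subsection{The sequence of blowups}\label{sec: tower} Let $N$ be the largest number of nodes of a curve in $\Pic$, and put $d_{\max}=\max_id_i$. We blow up $\Pic$ in two rounds.

\smallskip\noindent\textbf{First round: ordering the nodes.} For $j=N,\ldots,1$ in turn, blow up the strict transform of the locus of curves with at least $j$ nodes, and call the exceptional divisor $B_j$. In the coordinates $t_e$ this is the barycentric subdivision of an orthant. So the centres are smooth, and the $B_j$ are smooth divisors meeting transversely. Over a curve with $\delta$ nodes, the result is covered by charts indexed by the orderings $e_1,\ldots,e_\delta$ of the nodes. On such a chart the divisor of $t_{e_j}$ is the restriction of the global divisor
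\[
G_j=B_j+\cdots+B_N.
\]

\smallskip\noindent\textbf{Second round: ordering the monomials.} Suppose the boundary is listed as smooth transverse divisors $B_1,B_2,\ldots$, and let $A=\sum_j\alpha_jB_j$ with $\alpha_j\in\ZZ$. We \textbf{separate} $A$ as follows. For each pair $(j,l)$ with $\alpha_j>0>\alpha_l$, in lexicographic order, blow up $B_j\cap B_l$ with weights $(-\alpha_l,\alpha_j)$. After each blowup, replace the listed divisors by their strict transforms and append the exceptional divisor to the list.

Weighted blowups are taken in the stack sense. If $b_j,b_l$ are local equations for $B_j,B_l$, the blowup is given by
\[
b_j=\tilde b_j\,\epsilon^{-\alpha_l},\qquad b_l=\tilde b_l\,\epsilon^{\alpha_j},\qquad(\tilde b_j,\tilde b_l)\neq(0,0),
\]
modulo $\mathbb G_m$ acting on $(\tilde b_j,\tilde b_l,\epsilon)$ with weights $(-\alpha_l,\alpha_j,-1)$. The new stack is smooth, and the listed divisors are again smooth and transverse. The strict transforms of $B_j$ and $B_l$ are disjoint. Since $\epsilon$ cancels from $b_j^{\alpha_j}b_l^{\alpha_l}$, the exceptional divisor does not occur in the pullback of $A$, so no new pairs arise. When all pairs have been treated, either $A$ or $-A$ is effective near each point. This persists under further pullback.

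Separate in turn the pullbacks of the divisors $\sum_jc_jG_j$, for $c\in\{-d_{\max},\ldots,d_{\max}\}^N$ in lexicographic order. Call the result $\Pic^\dag$, and set
\[
\rho\colon\Kup^\dag=\Kup\times_\Pic\Pic^\dag\to\Kup.
\]
Since $\Kup\to\Pic$ is smooth, $\rho$ is a sequence of weighted blowups in smooth centres. It involves no choices, and is an isomorphism over the locus of smooth curves.

\begin{lemma}\label{lem: order}
Near each point of $\Pic^\dag$, the monomials in the $t_e$ with exponents in $[0,d_{\max}]$ are totally ordered by divisibility.
\end{lemma}

\begin{proof}
The divisor of the ratio of two such monomials is locally one of the separated divisors.
\end{proof}

\subsection{Extending the line} We restore the index $i$ to the notation $\varphi_i(v)$ of \S\ref{sec: sigma}.

\begin{proposition}\label{prop: line}
The line subbundle $\pi_\star L_i(-d_ix_i)\subseteq E_i$ on the locus of smooth curves extends to a line subbundle $\Lambda_i\subseteq E_i$ on $\Pic^\dag$. On $\Kup^\dag$ we have
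\[
c_1(\Lambda_i)=\ev_i^\star H_i+d_i\psi_i-R_i,
\]
where $R_i$ is the Cartier divisor locally cut out by the most divisible of the monomials $t^{\varphi_i(v)}$.
\end{proposition}

\begin{proof}
Work near a point of $\Pic^\dag$. By Lemma~\ref{lem: order} there is a vertex $u$ such that $t^{\varphi_i(u)}$ is divisible by every $t^{\varphi_i(v)}$. Then $\sigma_u$ is a regular multiple of every $\sigma_v$. By Lemma~\ref{lem: sigma} it is regular along the whole fibre, and does not vanish identically on the component $u$. It is therefore a nowhere vanishing local section of $E_i$. Over smooth curves it spans $\pi_\star L_i(-d_ix_i)$. The resulting local subbundles agree on this dense open set, so they glue.

Restriction to the marking gives a map $\Lambda_i\to x_i^\star\big(L_i(-d_ix_i)\big)$. Since $\sigma$ generates the target, this map vanishes exactly on the divisor of $t^{\varphi_i(u)}$. This defines $R_i$ globally and gives the formula.
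\end{proof}

\subsection{The product formula} The strict transform $\Kup(H_I)^\dag$ is the closure in $\Kup^\dag$ of the interior of $\Kup(H_I)$. (The logarithmic base change used in \cite{NR} maps birationally onto this closure, and so defines the same cycle.)

\begin{proof}[Proof of Theorem~\ref{thm: Z}]
Let $Z_I\subseteq\Kup^\dag$ be the closed substack on which $s_i\in\Lambda_i$ for all $i\in I$. By \eqref{eqn: bundle} it is open in the total space of the subbundle
\[
\bigoplus_{i\in I}\Lambda_i\oplus\bigoplus_{i\notin I}E_i\oplus E'\longrightarrow\Pic^\dag.
\]
Hence $Z_I$ is smooth, and the open subset on which the curve is smooth and $s_i\neq0$ for $i\in I$ is dense. This subset is the interior of $\Kup(H_I)$, so $Z_I=\Kup(H_I)^\dag$.

The substacks $Z_{\{i\}}$ are defined by linear conditions on different summands, so they meet transversely. Therefore
\begin{equation}\label{eqn: Euler}
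[\Kup(H_I)^\dag]=\prod_{i\in I}[\Kup(H_i)^\dag]=\prod_{i\in I}c_{d_i}(E_i/\Lambda_i).
\end{equation}
By Lemma~\ref{lem: interior}, the left-hand side pushes forward to $[\Kup(H_I)]$. Take $I=\{1,\ldots,k\}$.
\end{proof}

\begin{remark}[Other blowups]\label{rem: other towers}
The identity of Theorem~\ref{thm: Z} holds on any smooth toroidal modification on which, for each $i<k$, the $t^{\varphi_i(v)}$ locally have a most divisible member. Indeed, the argument above makes the first $k-1$ strict transforms Euler classes. These pull back to the strict transforms on a common refinement with $\Kup^\dag$, and the projection formula deals with the last one. For $k=2$ this applies to the radially aligned space of \cite[\S 2.5]{NR}.
\end{remark}

\section{Linearising the tangency II: trees and polytopes}\label{sec: formula}

\noindent It remains to push \eqref{eqn: Euler} down to $\Kup$. The $R_i$ are the only classes in it which are not pulled back.

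\subsection{Ingredients: strata and operators}\label{sec: ingredients} Let $T$ run over the dual trees of points of $\Kup$, decorated with markings and degrees. Let $\xi_T\colon\Kup_T\to\Kup$ be the gluing morphism, and $\psi_e,\psi_e'$ the cotangent classes at the branches of the node $e$. Write $\RR^T$ for the vector space with one coordinate per edge. For positive integers $a_1,\ldots,a_k$ define polytopes in $\RR^T$ by Minkowski sum:
\[
\Pi_T(a)=\sum_{i=1}^ka_i\operatorname{conv}\{\varphi_i(v):v\text{ a vertex of }T\},\qquad P_T(a)=\big(\Pi_T(a)+\RR^T_{\leq0}\big)\cap\RR^T_{\geq0}.
\]
Set
\begin{align*}
\Vup(a)&=\sum_T\frac{1}{|\operatorname{Aut}T|}\,\xi_{T\star}\int_{P_T(a)}\exp\Big(-\sum_ew_e(\psi_e+\psi_e')\Big)\,\dd w,\\
\Qup_i&=\sum_{j=0}^{d_i}c_{d_i-j}(E_i)\Big(\frac{\partial}{\partial a_i}-\ev_i^\star H_i-d_i\psi_i\Big)^j.
\end{align*}
The exponential is expanded and integrated term by term. The tree with no edges contributes $1$.

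\begin{example}
Suppose $T$ consists of a vertex carrying all the markings, joined to $r$ leaves which have degree one against every $H_i$. Then $P_T(a)$ is the standard simplex dilated by $|a|=\sum_ia_i$. The integral is
\[
\sum_{m\geq0}\frac{(-1)^m|a|^{r+m}}{(r+m)!}\,h_m,
\]
where $h_m$ is the complete homogeneous symmetric polynomial in the classes $\psi_e+\psi_e'$.
\end{example}

\subsection{Pushforward} We use two general facts.

\smallskip\noindent\textbf{(a)} The Chow ring of the Artin fan of a smooth normal crossings pair is the ring of piecewise polynomials \cite[Theorem~14]{MPS}; see also \cite{MoR}. In particular, a class is determined by its restrictions to the charts $[\mathbb A^r/\mathbb G_m^r]$. The Chow ring of a chart is $\mathbb Q[z_1,\ldots,z_r]$, where $z_e$ is the class of $\{t_e=0\}$.

\smallskip\noindent\textbf{(b)} Let $J$ be a fractional ideal on $\mathbb A^r$ generated by finitely many monomials $t^{-w}$. Let $P$ be the sum of $\RR^r_{\leq0}$ and the convex hull of these $w$. Let $b$ be the normalised blowup of $J$, and $\OO(R)$ the line bundle generated by $J$ on it. Then, equivariantly,
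\[
b_\star\exp(R)=z_1\cdots z_r\int_P\exp\langle w,z\rangle\,\dd w.
\]
The right-hand side is evaluated for positive $z$ and expanded at the origin. This is the exponential form of Aluffi's formula \cite[Theorem~1.1]{Alu}. It also follows from torus localisation \cite[\S\S 4--5]{Bri97}: the fixed point indexed by a vertex of $P$ contributes the integral over the tangent cone at that vertex, and these sum to the integral over $P$ by Brion's identity \cite{Bri88,Bar}.

\begin{proposition}\label{prop: push}
We have $\rho_\star\exp(a_1R_1+\cdots+a_kR_k)=\Vup(a)$. In particular $\Vup$ is a polynomial in $a$ of degree at most $\dim\Kup$, and is determined by finitely many of its values.
\end{proposition}

\begin{proof}
The fractional ideals $J_i=(t^{-\varphi_i(v)})_v$ are compatible with contracting edges, so they are defined globally. They generate $\OO(R_i)$ on $\Kup^\dag$. Hence $\rho$ factors birationally through the normalised blowup $b$ of $J=\prod_iJ_i^{a_i}$, and the left-hand side is $b_\star\exp(R)$.

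The Artin fan of $\Kup$ is glued from the charts $[\mathbb A^T/\mathbb G_m^T]$ along contractions and isomorphisms of trees \cite{CCUW}, and the map from $\Kup$ to it is smooth. The ideal $J$ and the morphisms $\xi_T$ are pulled back from it. So are the classes $-\psi_e-\psi_e'$ on $\Kup_T$, which are the pullbacks of the $z_e$. By (a) it suffices to compare the two sides on the chart of each tree $T$.

On this chart, apply (b) with $P=\Pi_T(a)+\RR^T_{\leq0}$. Cut $P$ into pieces according to the set $S$ of edges with $w_e\geq0$, and let $T_S$ be obtained by contracting the other edges. The polytope $\Pi_T(a)$ lies in the nonnegative orthant and projects onto $\Pi_{T_S}(a)$. So the piece indexed by $S$ is the product of $P_{T_S}(a)$ with a negative orthant. Since $z\int_{-\infty}^0\exp(wz)\,\dd w=1$, we obtain
\[
b_\star\exp(R)=\sum_S\ \prod_{e\in S}z_e\int_{P_{T_S}(a)}\exp\langle w,z\rangle\,\dd w.
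\]
Over the same chart, $\xi_{T'}$ is a disjoint union of coordinate subspaces $\{t_e=0:e\in S\}$, one for each $S$ and each isomorphism $T_S\cong T'$. Such a subspace has class $\prod_{e\in S}z_e$. Thus $\Vup(a)$ restricts to the same sum.
\end{proof}

\begin{theorem}\label{thm: formula}
For every $I\subseteq\{1,\ldots,k\}$, the following holds in $\Kup$:
\[
[\Kup(H_I)]=\Big(\prod_{i\in I}\Qup_i\Big)\Vup\,\Big|_{a=0}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: line} and the Whitney formula,
\[
c_{d_i}(E_i/\Lambda_i)=\sum_{j=0}^{d_i}c_{d_i-j}(E_i)\,(R_i-\ev_i^\star H_i-d_i\psi_i)^j.
\]
So \eqref{eqn: Euler} is obtained by applying $\prod_{i\in I}\Qup_i$ to $\exp(\sum_ia_iR_i)$ and setting $a=0$. Push forward, using the projection formula and Proposition~\ref{prop: push}.
\end{proof}

\section{Virtual pullback to section pairs}\label{sec: virtual}

\noindent The passage from $\PP$ to $X$ is standard, and is the same as in \cite[\S 4]{NR}. Embed $X$ in a product $\PP$ of $k$ projective spaces so that $D_i=X\cap H_i$, and let $\iota\colon\Kup_{0,n}(X,\beta)\to\Kup$ be the induced morphism. The normal bundle $\mathcal N$ of $X$ is globally generated. So $\pi_\star f^\star\mathcal N$ is a vector bundle, and it provides a perfect obstruction theory for $\iota$. Let $\iota^!$ be the virtual pullback \cite{Man}. By definition,
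\[
[\mathsf N(X|D)]^{\virt}=\iota^!\prod_{i=1}^k[\Kup(H_i)].
\]

\begin{lemma}\label{lem: virtual}
We have $\iota^![\Kup]=[\Kup_{0,n}(X,\beta)]^{\virt}$ and $\iota^![\Kup(H)]=[\Kup^{\max}_{0,n}(X|D,\beta)]^{\virt}$.
\end{lemma}

\begin{proof}
The embedding $(X|D)\to(\PP|H)$ is strict. So a logarithmic map to $(\PP|H)$ factors through $(X|D)$ exactly when its underlying map factors through $X$, and $\Kup^{\max}_{0,n}(X|D,\beta)$ is the base change of $\Kup(H)$ along $\iota$. Applying $R\pi_\star f^\star$ to
\[
0\to\mathcal T_X(-\log D)\to\mathcal T_\PP(-\log H)|_X\to\mathcal N\to0
\]
gives a compatible triple of obstruction theories over the stack of logarithmic curves. Virtual pullbacks compose in a compatible triple \cite[Theorem~4.8]{Man}, which proves the second identity. The first is the same argument with the empty divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Y}]
A decorated stratum $\xi_{T\star}\gamma$ acts on cycles in $\Kup_{0,n}(X,\beta)$ in the usual way, by $\xi_{T\star}(\gamma\cap\xi_T^!(-))$. The operation $\iota^!$ commutes with proper pushforward, Gysin pullback and Chern classes \cite[\S 4]{Man}. It therefore commutes with every class in Theorem~\ref{thm: formula} and Proposition~\ref{prop: local}.

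Use Theorem~\ref{thm: formula} with $I=\{1,\ldots,k\}$ to express $[\Kup(H)]$, and with $I=\{i\}$ to express each $[\Kup(H_i)]$. Applying $\iota^!$ and Lemma~\ref{lem: virtual} gives the stated formula. In the same way, Proposition~\ref{prop: local} identifies the naive class with the local expression. Finally, $E_i$ restricts to $\pi_\star f^\star\OO_X(D_i)$, whose Chern classes are tautological and are computed by Grothendieck--Riemann--Roch.
\end{proof}

\end{document}
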